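\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\zb}{\mathbf z}
\newcommand{\gb}{\mathbf g}
\newcommand{\brho}{\boldsymbol\rho}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
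\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Kloosterman sums over finite fields and perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perret-Gentil showed with a large sieve that hyper-Kloosterman sums of rank $n$ over $\F_{p^e}$ are rarely $m$th powers in $\Q(\zeta_{4p})$, provided that $e$ exceeds a multiple of $n^2$. We remove the restriction on $e$. Over a large prime field we prove more: no hyper-Kloosterman sum is a perfect power, even in the maximal abelian extension of $\Q$. The same holds for any fixed $e$, except possibly for exponents all of whose prime factors are odd and divide $n$. We also treat images of polynomials of large degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kloosterman sums as cyclotomic numbers}

Let $q=p^e$ be a power of an odd prime, let $\psi(x)=\zeta_p^x$ for $x\in\F_p$, and let $\Tr$ denote the trace to $\F_p$. For $n\ge2$ and $a\in\F_q^\times$, the hyper-Kloosterman sum and its normalization are
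\[
K_{n,q}(a)=(-1)^{n-1}\sum_{\substack{x_1,\dots,x_n\in\F_q\\ x_1\cdots x_n=a}}\psi\big(\Tr(x_1+\dots+x_n)\big),
\qquad
\Kl_{n,q}(a)=\frac{K_{n,q}(a)}{q^{(n-1)/2}}.
\]
They lie in $\Z[\zeta_p]$ and $\Q(\zeta_{4p})$ respectively, and $|\Kl_{n,q}(a)|\le n$ by Deligne's bound. Their degrees and their distinctness were studied by Fisher \cite{Fisher} and Wan \cite{Wan95}. We are interested in whether they can be powers, or values of a polynomial.

\subsection{Zero-density estimates}

We write $P(\cdot)$ for the proportion of $a\in\F_q^\times$ with a given property. Let
\[
B_n=\frac{2n^2+n-1}{2}\quad(n\text{ odd}),\qquad B_n=\frac{2n^2+3n+4}{4}\quad(n\text{ even}).
\]
The following was obtained from a variant of Kowalski's large sieve for Frobenius \cite{Kow06}.

\begin{theorem}[{Perret-Gentil \cite[Propositions 1.1 and 1.2]{PG}}]\label{thm:PG}
Let $p\ge5$ be coprime to $n$ and let $\varepsilon>0$. Let $f=X^m$ with $m\ge2$ coprime to $p$, or let $f\in\Z[X]$ have degree $d\ge2$ and be such that $f(X)-y$ has Galois group $\mathfrak S_d$ over $\C(y)$. If $e\ge16B_n$, then
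\begin{equation}\label{eq:PG}
P\big(\Kl_{n,q}(a)\in f(\Q(\zeta_{4p}))\big)\ll_{n,f,\varepsilon}\frac{p^\varepsilon\log q}{q^{1/(2B_n)}}.
\end{equation}
\end{theorem}

For classical Kloosterman sums this requires $e\ge72$. The generalized Riemann hypothesis lowers the threshold to $e>4B_n$, and it is explained in \cite[Section 4.3]{PG} that the method cannot go below $e>2B_n$. The case $e=1$ is raised in \cite[Section 5.1.2]{PG}. There the sums form at most $n$ Galois orbits, so that a zero-density estimate amounts to the absence of any solution. We know of no earlier result of this kind for small $e$.

\subsubsection{Powers}
Our main result is the following, where $\Qab$ is the union of all cyclotomic fields.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $e\ge1$, and let $q=p^e$ with $p$ large enough in terms of $n$ and $e$. For a prime $r$, let $Z_r$ be the set of $a\in\F_q^\times$ such that $K_{n,q}(a)$ or $\Kl_{n,q}(a)$ is an $r$th power in $\Qab$.
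\begin{enumerate}
\item The set $Z_r$ is empty if $e=1$, if $r=2$, or if $r\nmid n$.
\item In all cases $|Z_r|\ll_{n,e}q^{1/2}+qp^{-8}$. The second term can be omitted unless $n=r^k$ with $k\ge2$.
\end{enumerate}
\end{theorem}

The lower bound on $p$ does not depend on $r$. Thus \emph{no hyper-Kloosterman sum of given rank modulo a large prime is a perfect power}. The same is true over $\F_{p^e}$, for fixed $e$, when $n$ is a power of $2$. We also obtain the whole range of $q$ in Theorem \ref{thm:PG}.

\begin{corollary}\label{cor:all}
For $f=X^m$, the bound \eqref{eq:PG} holds for every $e\ge1$.
\end{corollary}

\subsubsection{Images of polynomials}

\begin{theorem}\label{thm:poly}
Let $f\in\Z[X]$ have degree $d\ge2$ and coefficients at most $h$ in absolute value. Let $a\in\F_q^\times$.
\begin{enumerate}
\item Assume that $d>2e(n-1)$, or that $d=2$ and $n$ is even. If $p$ is large enough in terms of $n$, $e$ and $f$, then $K_{n,q}(a)\notin f(\Qab)$.
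\item There is an absolute constant $C_0$ such that, if $d\ge C_0enh^5$ and $p$ does not divide the leading coefficient of $f$, then $\Kl_{n,q}(a)\notin f(\Q(\zeta_{4p}))$.
\end{enumerate}
\end{theorem}

For the classical sums $K_{2,p}(a)$, part (1) covers \emph{every} polynomial of degree at least $2$. Part (2) removes the condition on $e$ from Theorem \ref{thm:PG} when $d\ge16C_0nB_nh^5$.

\begin{remarks}\label{rem:limits}~
\begin{enumerate}
\item Small primes must be excluded: $K_{2,5}(1)=-\big(\frac{1-\sqrt5}{2}\big)^2$ is a square in $\Q(\zeta_{20})$. We have not made the lower bounds on $p$ explicit.
\item Some hypothesis on $f$ is needed in Theorem \ref{thm:poly}, since $\Kl_{2,p^2}(a)=\Kl_{2,p}(a)^2-2$ for $a\in\F_p^\times$. We do not prove \eqref{eq:PG} for $e<16B_n$ and a general polynomial of small degree.
\item We do not know whether $Z_r$ can be nonempty for large $p$ in Theorem \ref{thm:main}(2). Our method, which works at the primes above $r$, cannot exclude it. Indeed, let $p\equiv2\pmod3$, $\beta\in\F_p^\times$ and $K=K_{3,p}(\beta^3)$. Then $K\equiv\psi(3\beta)\pmod 3$, so that
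\[K_{3,p^3}(\beta^3)=K^3-3pK\overline K+3p^3\equiv\psi(3\beta)^3\pmod 9\]
is a cube in every completion of $\Q(\zeta_p)$ above $3$.
\end{enumerate}
\end{remarks}

\subsection{Strategy}

The sieve uses primes of $\Q(\zeta_{4p})$ whose norm is a small power of $q$. There are none when $e$ is small. We use instead the classical congruence
\begin{equation}\label{eq:fermat}
x^r\equiv\sigma_r(x)\pmod{r^2},\qquad\text{where }\sigma_r(\zeta_p)=\zeta_p^r,
\end{equation}
which holds whenever $x$ is an $r$th power in $\Z[\zeta_p]$. Its modulus is bounded, and it makes no reference to the size of the residue fields.

For $x=K_{n,q}(a)$, Fourier inversion turns \eqref{eq:fermat} into a congruence between numbers of points in families of varieties of bounded complexity. By Chebotarev's theorem, it then persists over infinitely many extensions of $\F_p$. It therefore holds on a whole coset of the monodromy group of the Kloosterman sheaf along the line $c\mapsto ac^n$.

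We do not need to know this group modulo powers of $r$. For large $p$, the wild inertia group at infinity can be replaced by a torus without destroying the congruence. This yields Laurent polynomials that are $r$th powers modulo $r^2$, and we get a contradiction from the edges of their Newton polytopes. Large exponents and polynomials of large degree are handled separately, by archimedean arguments.

\subsubsection{Technical tools}

Several ingredients are borrowed.
\begin{itemize}
\item Galois conjugates of Kloosterman sums were studied by $\ell$-adic methods by Fisher \cite{Fisher}. Tensor induction and traces on the coset of degree one are used by Wan \cite{Wan26} to prove the nonvanishing of polynomial exponential sums for fixed $e$ and large $p$.
\item The Chebotarev argument for point counts modulo an integer is of the type developed in \cite{Serre}.
\item Replacing a finite group by a torus is in the spirit of Gabber's ``torus trick'' \cite[Chapter 1]{KatzESDE}. The commutator argument of Section \ref{subsec:divides} is Ribet's \cite{Ribet}.
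\item Lemma \ref{lem:cassels} goes back to Cassels \cite{Cassels}. The bound \eqref{eq:craig} is a form of the usual estimate for the minima of Craig's lattices \cite[Chapter 8]{CS}.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:setup} describes the Kloosterman sheaf along a Galois orbit. Section \ref{sec:arch} proves Theorem \ref{thm:poly} and reduces Theorem \ref{thm:main} to bounded $r$. Section \ref{sec:cong} transports \eqref{eq:fermat} to the monodromy group, and Section \ref{sec:torus} constructs the torus. Theorem \ref{thm:main} and Corollary \ref{cor:all} are proved in Section \ref{sec:proof}.

\section{Kloosterman sheaves along a Galois orbit}\label{sec:setup}

Throughout, $a\in\F_q^\times$, $K=K_{n,q}(a)$ and $E=\Q(\zeta_p)$. For $c\in\F_p^\times$, let $\sigma_c$ be the automorphism $\zeta_p\mapsto\zeta_p^c$ of $E$. The definition gives
\begin{equation}\label{eq:basic}
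\sigma_c(K)=K_{n,q}(ac^n),\qquad K\equiv1\pmod{1-\zeta_p}.
\end{equation}

\subsection{Local and global monodromy}

Assume that $p>n$. Let $r\ne p$ be a prime and let $W$ be the ring of Witt vectors of $\overline\F_r$, with valuation $\ord$ and Frobenius $\sigma$. Fix an embedding $\Z[\zeta_p]\to W$; then $\sigma$ induces $\sigma_r$. We write $\Lc_\psi$ for the Artin--Schreier sheaf and $\Lc_{\chi_2}$ for the quadratic Kummer sheaf.

The Kloosterman sheaf is a lisse sheaf of free $W$-modules of rank $n$ on $\Gm/\F_p$, defined over a finite extension of $\Z_r$. It has the following properties; see \cite[4.1.1, 7.4.1, 10.4.5, 11.1]{KatzGKM} and \cite[Lemma 4.9]{KMS}.
\begin{itemize}
\item[(K1)] It is pure of weight $n-1$. Its trace function over $\F_{p^k}$ is $K_{n,p^k}$.
\item[(K2)] The inertia group at $0$ acts tamely and unipotently.
\item[(K3)] Over $\overline\Q_r$, the inertia group at $\infty$ acts irreducibly, as it does on $[z\mapsto z^n]_*\big(\Lc_{\chi_2}^{\otimes(n+1)}\otimes\Lc_{\psi(nz)}\big)$.
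\item[(K4)] Once the sheaf is normalized to weight $0$, its arithmetic and geometric monodromy groups over $\overline\Q_r$ are both $G_n$. Here $G_n=\SL_n$ for $n$ odd and $G_n=\Sp_n$ for $n$ even.
\end{itemize}

\subsection{The line $x=ac^n$}

Let $\F_p(a)=\F_{p^s}$ and $j=e/s$. Let $\Pi$ be the fundamental group of $\Gm/\F_p$ with coordinate $c$, let $\Pi_k$ be that of $\Gm/\F_{p^k}$, and let $\Gamma$ be the geometric fundamental group. Let $I_0,I_\infty\subset\Gamma$ be inertia groups, and let $P_\infty\subset I_\infty$ be the wild inertia group. An element of $\Pi$ has \emph{degree one} if it induces the geometric Frobenius on $\overline\F_p$.

Pulling back the Kloosterman sheaf by $x=ac^n$ gives $\rho:\Pi_s\to\GL_n(W)$. For $k$ coprime to $e$ and $c\in\F_{p^k}^\times$, the ring $\F_{p^k}\otimes\F_q$ is a field, and (K1) gives
\begin{equation}\label{eq:trace}
\tr\rho\big(\Frob_{c,p^k}^{\,e}\big)=K_{n,q^k}(ac^n).
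\end{equation}
The restriction of $\rho$ to $\Gamma$ extends to the geometric fundamental group $\Gamma^\dagger$ of the torus with coordinate $x$. The map $\delta(w)=w(c)/c$ identifies $\Gamma^\dagger/\Gamma$ with $\mu_n\subset\overline\F_p$. It is surjective on the inertia groups of $\Gamma^\dagger$ at $0$ and at $\infty$.

Choose $\phi$ of degree one in the decomposition group at $\infty$, and put
\[
\Phi=\rho(\phi^s),\qquad \rho_l(g)=\rho(\phi^lg\phi^{-l}),\qquad \brho=(\rho_0,\dots,\rho_{s-1})\qquad(g\in\Gamma).
\]
Expanding $(g\phi)^s$, we find
\begin{equation}\label{eq:tau}
\tr\rho\big((g\phi)^e\big)=\tau(\brho(g)),\quad\text{where}\quad
\tau(g_0,\dots,g_{s-1})=\tr\big((g_0\cdots g_{s-1}\Phi)^j\big).
\end{equation}
For $y\in\overline\F_p$, let $\chi_y:I_\infty\to\mu_p$ be the character given by $\Lc_{\psi(nyc)}$. The map $y\mapsto\chi_y|_{P_\infty}$ is an injective homomorphism. Let $\Bc=\{\beta\in\overline\F_p:\beta^n=a\}$.

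\begin{lemma}\label{lem:basis}
There is a basis $(e_\beta)_{\beta\in\Bc}$ of $W^n$ with the following properties.
\begin{enumerate}
\item For $g\in I_\infty$, we have $\rho_l(g)e_\beta=\pm\chi_{\beta^{p^l}}(g)e_\beta$. The sign depends only on $g$, and is $+$ if $n$ is odd or $g\in P_\infty$.
\item The matrix $\Phi$ maps $We_{\beta^{p^s}}$ onto $We_\beta$.
\item If $w$ lies in the inertia group of $\Gamma^\dagger$ at $\infty$, then $\rho(w)$ maps $We_\beta$ onto $We_{\delta(w)\beta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (K3), $\rho|_{I_\infty}$ is the sum of the characters $\Lc_{\chi_2}^{\otimes(n+1)}\otimes\chi_\beta$. They are distinct on $P_\infty$, and $p$ is invertible in $W$, so the lattice splits into eigenlines. The equation $z^p-z=nyc$ shows that $\chi_y(\phi g\phi^{-1})=\chi_{y^p}(g)$ and $\chi_y(w^{-1}gw)=\chi_{\delta(w)y}(g)$. The three assertions follow.
\end{proof}

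\section{Archimedean obstructions}\label{sec:arch}

\subsection{Distribution of the Galois conjugates}

Let $\Ex$ be the average over $c\in\F_p^\times$. Let $\Theta(c)=|\Kl_{n,q}(ac^n)|^2$ and $\Theta_0=\Theta-\Ex\Theta$.

\begin{proposition}\label{prop:equi}
For fixed $n$ and $e$, the following hold uniformly in $a$ as $p\to\infty$.
\begin{enumerate}
\item $\Ex\,\Theta_0(c)\psi(tc)\ll p^{-1/2}$ for all $t\in\F_p$.
\item $\Ex\,\Theta_0^2\ge1-o(1)$.
\item If $n$ is even, then $\Kl_{n,q}(ac^n)$ takes values $>1$ and values $<-1$ as $c$ runs over the squares of $\F_p^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work over $\overline\Q_r\cong\C$ and normalize $\rho$ to weight $0$. Let $G\subset G_n^e$ be the Zariski closure of $(\rho_0,\dots,\rho_{e-1})(\Gamma)$. By (K4), $G^0$ surjects onto each factor. By Goursat's lemma, the indices split into blocks such that $\operatorname{Lie}(G)$ is the product, over the blocks, of graphs of isomorphisms between copies of $\operatorname{Lie}(G_n)$. Modulo $G^0$, any element of $G$ is trivial at one index of each block. Such an element centralizes $\operatorname{Lie}(G)$, so it is central in $G_n^e$. Hence $G^0$ is semisimple, and $[G:G^0]$ is prime to $p$.

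Let $\mathcal F$ be the tensor induction of $\rho$ from $\Pi_e$ to $\Pi$ (see \cite[Chapter 10]{KatzESDE}). Its restriction to $\Gamma$ is $\bigotimes_{l<e}\rho_l$, and its trace function over $\F_p$ is $\Kl_{n,q}(ac^n)$. Thus $\mathcal G=\mathcal F\otimes\mathcal F^\vee$ has trace function $\Theta$. All the sheaves below are lisse on $\Gm$, pure of weight $0$, tame at $0$, and have breaks at most $1$ at $\infty$. By Deligne's theorem \cite{Del}, if such a sheaf has bounded rank and no trivial geometric constituent, its trace function has average $O(p^{-1/2})$.

(1) The group $G$ has no character of order $p$. So $\Lc_{\psi(-tc)}$ is not a geometric constituent of $\mathcal G$ for $t\neq0$. The case $t=0$ is trivial.

(2) As a representation of $G^0$, the sheaf $\mathcal G$ is a tensor product of nontrivial irreducible representations. The sum of their highest weights is nonzero, occurs once, and dominates every other weight. The corresponding constituent is therefore stable under $\Pi$, and defines a subsheaf with some trace function $u$. We have $\Ex u=o(1)$, $\Ex|u|^2=1+o(1)$ and $\Ex\,\Theta\overline u=1+o(1)$. We conclude by the Cauchy--Schwarz inequality.

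(3) The image of $P_\infty$ lies in $G^0$, and $\rho_0,\dots,\rho_{s-1}$ are pairwise nonisomorphic on $P_\infty$. All automorphisms of $\mathfrak{sp}_n$ are inner, so these indices lie in different blocks, and $G$ surjects onto $\Sp_n^s$. Hence, for a nontrivial irreducible representation $\Lambda$ of $\Sp_n$, the tensor induction of $\Lambda\circ\rho$ from $\Pi_s$ to $\Pi$ is geometrically irreducible of rank $>1$. So is its twist by $\Lc_{\chi_2}$. By Weyl's criterion, the Frobenius classes $\theta_c$ at the points $ac^n\in\F_{p^s}$, for $c$ a square, become equidistributed in $\mathrm{USp}(n)$. It remains to note that $\Kl_{n,q}(ac^n)=\tr(\theta_c^j)$, and that $\tr(\theta^j)$ takes the values $\pm n$ on this group.
\end{proof}

\subsection{Cyclotomic integers with small conjugates}

\begin{lemma}\label{lem:cassels}
Any $z\in\Z[\zeta_p]$ can be written as $\sum_{t\in\F_p}b_t\zeta_p^t$ with $b_t\in\Z$ and $\sum b_t^2\le4\,\Ex|\sigma_cz|^2$.
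\end{lemma}
\begin{proof}
Adding a constant to the $b_t$, we may assume that their mean $\overline b$ satisfies $|\overline b|\le1/2$. Then $|b_t|\le2|b_t-\overline b|$. By Parseval's identity, $\sum(b_t-\overline b)^2=p^{-1}\sum_{c\ne0}|\sigma_cz|^2$.
\end{proof}

\begin{proposition}\label{prop:sparse}
Given $n$, $e$ and $\theta_0>0$, there is $\eta>0$ with the following property for large $p$. If $\theta_0\le\theta\le1$ and $0<A\le\eta\sqrt p$, then no $z\in\Z[\zeta_p]$ satisfies $|\sigma_cz-A\Theta(c)^\theta|\le\eta A$ for all $c\in\F_p^\times$.
\end{proposition}
\begin{proof}
For such a $z$, Lemma \ref{lem:cassels} gives $\sum|b_t|\le\sum b_t^2\ll A^2$. By Proposition \ref{prop:equi}(1),
\[\Ex\,\sigma_c(z)\Theta_0(c)\ll A^2p^{-1/2}\le\eta A,\]
so that $\Ex\,\Theta^\theta\Theta_0\ll\eta$. On the other hand, the derivative of $x^\theta$ is at least $\theta_0n^{-2}$ on $(0,n^2]$. The covariance $\Ex\,\Theta^\theta\Theta_0$ is thus at least $\theta_0n^{-2}\,\Ex\,\Theta_0^2$. For small $\eta$ this contradicts Proposition \ref{prop:equi}(2).
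\end{proof}

The normalized sums are not integral, so we also need to control denominators. We normalize the valuation $v_p$ above $p$ by $v_p(p)=1$.

\begin{proposition}\label{prop:gap}
Let $p$ be odd and $C\ge1$. Let $y\in\Z[\zeta_p,1/p]$ satisfy $v_p(y)=-\epsilon<0$ and $|\sigma_cy|\le C$ for all $c$. Then $\epsilon\gg C^{-5}$, with an absolute implied constant.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:craig}
\Ex|\sigma_cY|^2\ge1/16\qquad\text{for all nonzero }Y\in\Z[\zeta_p,1/p]\text{ with }v_p(Y)\ge-1/4.
\end{equation}
The product $z$ of $Y$ and the quadratic Gauss sum is an integer divisible by $(1-\zeta_p)^i$, where $i=\lceil(p-1)/4\rceil$. Write $z=\sum b_t\zeta_p^t$. The $b_t$ are not all zero, and $\sum_t b_tt^k\equiv0\pmod p$ for $0\le k<i$. By Vandermonde's determinant, either all the $b_t$ are divisible by $p$, or more than $i$ of them are nonzero. In both cases $\sum b_t^2\ge p/4$, and \eqref{eq:craig} follows from Lemma \ref{lem:cassels}.

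We may assume that $\epsilon\le1/4$. Let $k=\lfloor1/(4\epsilon)\rfloor$, so that $1\le k<p$. Write $y=\sum b_t\zeta_p^t$ with $b_t\in\Z[1/p]$. We specialize the ring of symmetric functions \cite[Chapter I]{Mac} by
\[\sum_ih_iU^i=\prod_t(1-\zeta_p^tU)^{-b_t}.\]
Binomial coefficients of elements of $\Z[1/p]$ lie in $\Z[1/p]$. Hence the $h_i$, and therefore all Schur functions $s_\lambda$, lie in $\Z[\zeta_p,1/p]$. The power sums are $p_i=\sigma_i(y)$ for $1\le i<p$.

For a partition $\lambda$ of $k$, we have $s_\lambda=\sum_\mu\chi^\lambda(\mu)p_\mu/z_\mu$, where $z_\mu$ is the order of the centralizer of a permutation of type $\mu$. The $z_\mu$ and $\chi^\lambda(1^k)$ divide $k!$, so they are prime to $p$. The term $\mu=1^k$ thus has strictly the smallest valuation, and $v_p(s_\lambda)=-k\epsilon\ge-1/4$. In particular \eqref{eq:craig} applies to every $s_\lambda$. By orthogonality of characters,
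\[
\sum_{\lambda\vdash k}|\sigma_cs_\lambda|^2=\sum_{\mu\vdash k}\frac{|\sigma_cp_\mu|^2}{z_\mu}\le\sum_{\mu\vdash k}\frac{C^{2\ell(\mu)}}{z_\mu}=\binom{C^2+k-1}{k}\le(k+1)^{C^2}.
\]
So $k$ has at most $16(k+1)^{C^2}$ partitions. By the Hardy--Ramanujan estimate, $\sqrt k\ll C^2\log(k+1)$, whence $k\ll C^5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

Write $f=\sum a_iX^i$. We use repeatedly that complex conjugation is central in $\operatorname{Gal}(\Qab/\Q)$. In particular, $y\overline y$ is totally positive for nonzero $y\in\Qab$, and the conjugates of a real square of $\Qab$ all have the same sign.

(1) Suppose that $K=f(y)$ with $y\in\Qab$. If $d=2$ and $n$ is even, then $4a_2K+a_1^2-4a_0a_2$ is a real square. This contradicts Proposition \ref{prop:equi}(3).

If $d>2e(n-1)$, let $z=\Tr_{E(y)/E}(a_d^2y\overline y)\in\Z[\zeta_p]$. Every root of $f(X)=\sigma_c(K)$ has absolute value $|\sigma_c(K)/a_d|^{1/d}+O_f(1)$. Hence
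\[\sigma_cz=A\big(\Theta(c)^{1/d}+o(1)\big),\qquad A=[E(y):E]\,|a_d|^{2-2/d}q^{(n-1)/d}=o(\sqrt p).\]
This contradicts Proposition \ref{prop:sparse}.

(2) We may assume that $d\ge n$. Suppose that $\Kl_{n,q}(a)=f(y)$ with $y\in\Q(\zeta_{4p})$. Then $Y=a_dy$ is integral away from $p$. By \eqref{eq:basic}, it has valuation $-\epsilon=-e(n-1)/(2d)$ at each prime above $p$. Each conjugate of $Y$ is a root of a monic polynomial of degree $d$ whose coefficient of $X^{d-i}$ is bounded by $(2h)^i$, so it is bounded by $4h$.

Write $Y=Y_1+\sqrt{-1}\,Y_2$ with $Y_1,Y_2\in\Z[\zeta_p,1/p]$. The conjugates of $Y_1$ and $Y_2$ are bounded by $4h$, and one of the two numbers has valuation $-\epsilon$. Proposition \ref{prop:gap} gives $d\ll enh^5$. \qed

\subsection{Reduction to bounded exponents}

\begin{proposition}\label{prop:reduce}
Let $p$ be large in terms of $n$ and $e$, and let $a\in Z_r$. Then $r\ll_{n,e}1$, the integers $r$ and $n$ are not both even, and $K\in\Q^\times E^{\times r}$.
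\end{proposition}
\begin{proof}
Let $y\in\Qab$ be an $r$th root of $K$ or of $\Kl_{n,q}(a)$. The number $z=y\overline y$ is totally positive and $z^r\in E$, so $z\in E$.

Suppose that $y^r=K$ and $r\ge D=2e(n-1)+1$. Let $i=\lfloor r/D\rfloor$ and $\theta=i/r\in[1/(2D),1/D]$. Then $z^i\in\Z[\zeta_p]$ has conjugates $q^{(n-1)\theta}\Theta(c)^\theta$, contrary to Proposition \ref{prop:sparse}. If $y^r=\Kl_{n,q}(a)$, then $z\in\Z[\zeta_p,1/p]$ has valuation $-e(n-1)/r$ and conjugates at most $n$. Proposition \ref{prop:gap} then bounds $r$. In particular we may assume that $r<p$.

If $n$ is even, then $K$ and $\Kl_{n,q}(a)$ are real. When $c$ is a square, $\sigma_c$ extends to an automorphism of $\Qab$ fixing $\sqrt p$. By Proposition \ref{prop:equi}(3), both numbers have conjugates of both signs, so $r\ne2$.

In the remaining cases, $q^{(n-1)/2}$ is a rational multiple of an $r$th power of $\Qab$. So $bK$ has an $r$th root in $\Qab$ for some $b\in\Q^\times$. Let $r$ be odd. If $X^r-bK$ were irreducible over $E$, this root would generate a Galois extension of degree $r$. That extension would contain $\zeta_r$, which has degree $r-1$ over $E$, a contradiction. Hence $bK\in E^{\times r}$.

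Let $r=2$. The group $\operatorname{Gal}(\Qab/E)$ is a direct factor of $\operatorname{Gal}(\Qab/\Q)$, so every quadratic extension of $E$ in $\Qab$ is generated by the square root of a rational number. The conclusion follows again.
\end{proof}

\section{Congruences in extension fields}\label{sec:cong}

\subsection{A transfer principle}

\begin{proposition}\label{prop:transfer}
Let $M$ be a power of a prime $r$ and let $D\ge1$. For $i=1,2$, let $V_i\subset\mathbb A^D_{\F_p}$ be defined by at most $D$ equations of degree at most $D$, let $f_i$ be a linear form over $\F_p$, and let $u_i\in\Z$. Put
\[S_k(c)=\sum_{i=1}^2u_i\sum_{x\in V_i(\F_{p^k})}\psi\big(\Tr(cf_i(x))\big)\qquad(c\in\F_{p^k}^\times).\]
Assume that $p$ is large in terms of $M$ and $D$, and that $S_1(1)\equiv0\pmod M$. Then there is $k_0\geq1$ such that $S_k(c)\equiv0\pmod M$ for all $k\equiv1\pmod{k_0}$ and all $c\in\F_{p^k}^\times$.
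\end{proposition}
\begin{proof}
Let $N_k(t)=\sum_iu_i\,|\{x\in V_i(\F_{p^k}):f_i(x)=t\}|$. The hypothesis says that $N_1$ is congruent to a constant $N$ modulo $M$ on $\F_p$. It suffices to prove that $N_k\equiv N$ on $\F_{p^k}$.

By the trace formula, $N_k$ is an integral combination of the trace functions of the sheaves $R^mf_{i!}\Q_r$ on $\mathbb A^1$. Apply constructibility and proper base change to the universal family of pairs $(V,f)$ over $\Z[1/r]$. It follows that these sheaves have rank $O_{r,D}(1)$, and are lisse outside a set $\Sigma$ of $O_{r,D}(1)$ geometric points.

On $U=\mathbb A^1-\Sigma$, choose stable lattices and reduce them modulo $M$. We obtain a quotient $Q$ of $\pi_1(U)$, of order $O_{M,D}(1)$, and a class function on $Q$ whose values at Frobenius elements are the $N_k(t)$ modulo $M$. For $p>|Q|$ the corresponding cover is tame, so its genus is bounded. By Weil's bound applied to its twists, the image in $Q$ of every element of degree one is a Frobenius element of a point of $U(\F_p)$, once $p$ is large. The class function thus equals $N$ on this coset. Hence $N_k\equiv N$ on $U(\F_{p^k})$ whenever $k\equiv1\pmod{|Q|}$.

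Finally, if $k\equiv1\pmod{|\Sigma|!}$, then every $t\in\Sigma(\F_{p^k})$ lies in $\F_p$. Frobenius preserves a lattice in each stalk at $t$, and has finite order on it modulo $M$. So $N_k(t)\equiv N_1(t)\equiv N$ if $k\equiv1$ modulo these orders.
\end{proof}

\subsection{Admissible traces}

From now on $n$, $e$ and $r$ are fixed, $p$ is large in terms of them, and
\begin{equation}\label{eq:hyp}
K\in\Q^\times E^{\times r},\qquad r\text{ and }n\text{ are not both even.}
\end{equation}
Let $v_0=\ord(n)$ and $R=W/r^{v_0+3}$. Let $\Uc\cong\overline\F_r^\times$ be the group of Teichm\"uller units, which is torsion and divisible.

Given a nonzero integer $b$ with $v=\ord(b)\le v_0+1$, we call an element of $W$ or $R$ \emph{admissible} if it has the form $bx$ with $x^r\equiv\sigma(x)\pmod{r^2}$. This congruence means that $x$ is congruent modulo $r^2$ to an element of $\Uc\cup\{0\}$.

\begin{proposition}\label{prop:coset}
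One can choose $b$ and the embedding $\Z[\zeta_p]\to W$ so that
\begin{equation}\label{eq:v}
\min(\ord(K),v_0)\le v\le v_0+1
\end{equation}
and $\tau(\brho(g))$ is admissible for every $g\in\Gamma$.
\end{proposition}
\begin{proof}
Write $K=by^r$, where $b\in\Q^\times$ and $y\in\Z_{(r)}[\zeta_p]$ is not divisible by $r$. Since $r$ is unramified in $E$, we can choose the embedding so that $y$ is a unit. Then $\ord(b)=\ord(K)\ge0$, and we may assume that $b\in\Z$. From $y^r\equiv\sigma_r(y)\pmod r$ we get $y^{r^2}\equiv\sigma_r(y^r)\pmod{r^2}$. Hence, in $\Z[\zeta_p]$,
\begin{equation}\label{eq:two}
K\equiv0\pmod{r^v},\qquad K^r\equiv b^{r-1}\sigma_r(K)\pmod{r^{rv+2}}.
\end{equation}
If $\ord(b)\ge v_0+2$, we replace $b$ by $r^{v_0}$, and \eqref{eq:two} still holds. This gives \eqref{eq:v}.

Let $V\subset\mathbb A^{ne}$ be the Weil restriction from $\F_q$ to $\F_p$ of $\{x_1\cdots x_n=a\}$, and let $f=\Tr(x_1+\dots+x_n)$. Up to sign, $K$, $\sigma_r(K)$ and $K^r$ are the exponential sums of $(V,f)$, $(V,rf)$ and $(V^r,f\oplus\dots\oplus f)$. We apply Proposition \ref{prop:transfer} to both congruences \eqref{eq:two}. It gives a multiple $k_0$ of $e$ such that $K_{n,q^k}(ac^n)$ satisfies them, hence is admissible, for all $k\equiv1\pmod{k_0}$ and $c\in\F_{p^k}^\times$.

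The function $\gamma\mapsto\tr\rho(\gamma^e)\in R$ factors through a finite quotient $Q$ of $\Pi$. Keep $p$ fixed and take $k\equiv1\pmod{k_0|Q|}$ large. By Chebotarev's theorem, every element of degree one has the same image in $Q$ as some $\Frob_{c,p^k}$. We conclude by \eqref{eq:trace} and \eqref{eq:tau}.
\end{proof}

\subsection{Admissible Laurent polynomials}

Let $X$ be a free abelian group of finite rank. For $F=\sum_{\lambda\in X}\alpha_\lambda\zb^\lambda\in R[X]$, put $F^\sigma=\sum\sigma(\alpha_\lambda)\zb^{r\lambda}$. Then $F^\sigma(t)=\sigma(F(t))$ for $t\in\Hom(X,\Uc)$. If $F$ vanishes modulo $r^i$ at all these points, then so do its coefficients. Hence all values of $F$ are admissible if and only if
\[F=bF_1\quad\text{with}\quad F_1^r\equiv F_1^\sigma\pmod{r^2}.\]
We then call $F$ admissible.

\begin{lemma}\label{lem:edge}
Let $F^r\equiv uF^\sigma\pmod{r^2}$ for a unit $u$. Let $F_0$ be the sum of the terms of $F$ with unit coefficient, and let $\Delta$ be the convex hull of its support.
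\begin{enumerate}
\item We have $uF^\sigma\equiv F_0^r\pmod{r^2}$. In particular, the support of $F$ modulo $r^2$ lies in $\Delta$.
\item Let $\lambda$ be a vertex of $\Delta$. On an edge issuing from $\lambda$, let $\lambda'$ be the next point of the support of $F_0$. Then $((r-1)\lambda+\lambda')/r$ lies in $X$, and its coefficient in $F$ has valuation exactly $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F\equiv F_0\pmod r$, we have $F^r\equiv F_0^r\pmod{r^2}$. The coefficient of $\zb^{(r-1)\lambda+\lambda'}$ in $F_0^r$ is $r\alpha_\lambda^{r-1}\alpha_{\lambda'}$.
\end{proof}

Comparing the coefficients of $z^k$ gives the following variant for power series.
\begin{equation}\label{eq:series}
\begin{gathered}
\text{If }F=u_0+u_1z^k+O(z^{k+1})\in R[[z]]\text{ with }k\ge1\text{ and }u_0,u_1\text{ units,}\\
\text{then }F^r\not\equiv uF^\sigma\pmod{r^2}\text{ for every }u\in R.
\end{gathered}
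\end{equation}

\section{Wild inertia as a torus}\label{sec:torus}

We now reduce all representations to $R$, so that they have finite image.

\subsection{Construction of the torus}

The sets $\Bc_l=\{\beta^{p^l}:\beta\in\Bc\}$, for $0\le l<s$, are disjoint $\mu_n$-orbits. Let $\Omega$ be their union, and let $\omega:\Z^\Omega\to\overline\F_p$ be the summation map. Consider the subgroup generated by the vectors in $\ker\omega$ of $\ell^1$-norm at most $\max(2re,n)$, and let $\Lambda$ be its saturation in $\Z^\Omega$.

Identify $\Omega$ with $\Z/n\times\{0,\dots,s-1\}$, compatibly with the action of $\mu_n\cong\Z/n$. Then this subgroup belongs to a finite list depending only on $n$, $e$ and $r$. Its index in $\Lambda$ is therefore prime to $p$, and $\omega$ factors through
\[X=\Z^\Omega/\Lambda.\]
We write $\langle y\rangle\in X$ for the class of $y\in\Omega$. These classes are nonzero and distinct. By construction,
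\begin{equation}\label{eq:inj}
\omega\text{ is injective on the set of sums of }i\text{ classes }\langle y\rangle,\text{ for each }i\le re.
\end{equation}
Identify $\mu_n$ with the complex $n$th roots of unity by a homomorphism $\Z[\zeta_n]\to\overline\F_p$. The sum over a coset of a nontrivial subgroup of $\mu_n$ vanishes in $X$. Hence $X$ is a torsion-free $\Z[\zeta_n]$-module, and $\omega$ is linear.

We embed $T=\Hom(X,\Uc)$ in $\GL_n(R)^s$ by letting $t$ act on $e_\beta$, in the $l$th factor, by $t(\langle\beta^{p^l}\rangle)$. By Lemma \ref{lem:basis}, for $g\in P_\infty$ the element $\brho(g)$ is the point $\lambda\mapsto\chi_{\omega(\lambda)}(g)$ of $T$. Let $H$ be the group generated by $\brho(\Gamma)$ and $T$.

\begin{proposition}\label{prop:H}~
\begin{enumerate}
\item The function $\tau$ takes admissible values on $H$.
\item The group $H$ is generated by the conjugates of $T$.
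\item Given finitely many polynomials over $R$ in the matrix entries, there is an element of $H$ at which each of them has its least valuation on $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $\gb,\gb'\in H$, the function $t\mapsto\tau(\gb t\gb')$ is given by some $F\in R[X]$ supported on sums of $e$ classes $\langle y\rangle$. Suppose that its values on $\brho(P_\infty)$ are admissible. By \eqref{eq:inj}, its exponents are distinct characters of this finite $p$-group. Fourier inversion gives $F=bF_1$. Now $F_1^r-F_1^\sigma$ vanishes modulo $r^2$ on $\brho(P_\infty)$, and is supported on sums of $re$ classes. By \eqref{eq:inj} again, it is zero modulo $r^2$. So all values of $F$ on $T$ are admissible.

Assertion (1) follows from Proposition \ref{prop:coset}, by induction on the number of letters from $T$ in a word in $\brho(\Gamma)$ and $T$.

(2) The quotient of $H$ by the normal closure of $T$ is a finite quotient of $\Gamma$ that is tame at $0$ and $\infty$. It is thus generated by the image of $I_0$, and also by that of $I_\infty$. By (K2) it is an $r$-group. By Lemma \ref{lem:basis}(1) it has order at most $2$, and is trivial if $n$ is odd. So it is trivial by \eqref{eq:hyp}.

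(3) By (2), any finite subset of $H$ lies in the image of a map $T^k\to H$ of the form $(t_i)\mapsto\prod h_it_ih_i^{-1}$. Choose the subset so that each polynomial attains its least valuation on it. The polynomials pull back to Laurent polynomials on $T^k$. Discard those that are zero, divide the others by their contents, and reduce modulo $r$. We get nonzero Laurent polynomials over $\overline\F_r$, and there is a point where none of them vanishes.
\end{proof}

\subsection{Valuations of matrix entries}

Let $\mathcal A$ be the $R$-algebra spanned by $\rho(\Gamma)$. By Lemma \ref{lem:basis}(1) it contains all diagonal matrices. It is normalized by $\rho(\Gamma^\dagger)$ and by $\Phi$. Hence it consists of the matrices $g$ with
\[\ord(g_{\beta',\beta})\ge\nu(\beta'/\beta)\qquad(\beta,\beta'\in\Bc),\]
for a function $\nu:\mu_n\to\{0,\dots,v_0+3\}$ such that
\[\nu(1)=0,\qquad\nu(\xi\xi')\le\nu(\xi)+\nu(\xi'),\qquad\nu(\xi^{p^s})=\nu(\xi).\]
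Each projection of $H$ contains $\rho(\Gamma)$ and is contained in $\mathcal A$.

\begin{lemma}\label{lem:nu}
If $\xi\in\mu_n$ has order $o$, then $\nu(\xi)\le\ord(o)$. If $r\nmid o$, then $\rho(\Gamma)$ contains a matrix mapping $Re_\beta$ onto $Re_{\xi\beta}$ for all $\beta$.
\end{lemma}
\begin{proof}
Let $i=r^{v_0-\ord(o)}$, and write $\xi=\xi_1^{-i}$. In $\Gamma^\dagger$, choose inertia elements $u$ at $0$ and $w$ at $\infty$ with $\delta(u)=\delta(w)=\xi_1$. Since $u\in\Gamma w$, Lemma \ref{lem:basis}(3) gives $\ord(\rho(u)_{\beta',\beta})\ge\nu(\beta'/(\xi_1\beta))$. By subadditivity, each principal $i\times i$ minor of $\rho(u)$ has valuation at least $\nu(\xi_1^{-i})=\nu(\xi)$. As $\rho(u)$ is unipotent, the sum of these minors is
\[\binom ni=\frac ni\binom{n-1}{i-1}.\]
This has valuation $\ord(o)$ by Lucas's theorem, which proves the first assertion.

The quotient $\rho(\Gamma^\dagger)/\rho(\Gamma)$ is generated by the image of a unipotent element, so it is an $r$-group. Hence $\rho(w)\in\rho(\Gamma)$ whenever $\delta(w)$ has order prime to $r$. The second assertion follows from Lemma \ref{lem:basis}(3).
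\end{proof}

\section{Proof of the main results}\label{sec:proof}

By Proposition \ref{prop:reduce}, it suffices to fix $r$ and to study the $a$ satisfying \eqref{eq:hyp}.

\subsection{Exponents not dividing the rank}\label{subsec:coprime}

Assume that $r\nmid n$. We derive a contradiction for every $a$.

\subsubsection{Choice of a one-parameter subgroup}

Take a $\Q(\zeta_n)$-linear form $X\otimes\Q\to\C$ that vanishes at no $\langle y\rangle$. It maps each $\Bc_l$ to a regular $n$-gon centred at $0$. Compose it with a generic real linear form, then perturb and rescale. We obtain $\kappa:X\to\Z$, injective on the set of differences $\langle y\rangle-\langle y'\rangle$, whose smallest and second smallest values on $\Bc_l$ are attained at adjacent vertices $y_l$ and $y_l'=\zeta_n^{\pm1}y_l$.

The gaps $k_l=\kappa(\langle y_l'\rangle-\langle y_l\rangle)>0$ are distinct. Indeed, if $k_l=k_m$, then $\langle y_l'\rangle-\langle y_l\rangle=\langle y_m'\rangle-\langle y_m\rangle$. If $y_l'/y_l=y_m'/y_m$, this gives $y_l=y_m$, so $l=m$. Otherwise it gives $\langle y_l\rangle=-\langle y_m'\rangle$. Then $\kappa$ is maximal on $\Bc_m$ at $y_m'$, so $n=2$, and the two ratios were equal after all.

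\subsubsection{Choice of an element of $H$}

For $\gb\in H$, let $M_l=g_l$ for $l<s-1$, and let $M_{s-1}=g_{s-1}\Phi$. We index the rows of $M_l$ by $\Bc_l$ and its columns by $\Bc_{l+1}$, with $l$ taken modulo $s$. By Lemma \ref{lem:nu} we have $\nu=0$, so Proposition \ref{prop:H}(3) provides a $\gb$ for which all entries of all $M_l$ are units.

Two columns of such an $M_l$ are not proportional modulo $r$. So they have a unit $2\times2$ minor in some pair of adjacent rows. By Lemma \ref{lem:nu}, we can move this pair to $\{y_l,y_l'\}$ by multiplying on the left by an element of $\brho(\Gamma)$. Applying Proposition \ref{prop:H}(3) once more, we may assume in addition that, for every $l$, the minor of $M_l$ with rows $y_l,y_l'$ and columns $y_{l+1},y_{l+1}'$ is a unit.

Let
\[M(z)=\prod_{l=0}^{s-1}\Big(\operatorname{diag}\big(z^{\kappa(\langle y\rangle-\langle y_l\rangle)}\big)_{y\in\Bc_l}\,M_l\Big),\qquad F(z)=\tr\big(M(z)^j\big)\in R[z].\]
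For $z\in\Uc$, the value $F(z)$ is $\tau(z^\kappa\gb)$ times a power of $z$. So $F$ is admissible. Its constant term is a product of entries of the $M_l$, hence a unit. Therefore $v=0$, and
\begin{equation}\label{eq:F}
F^r\equiv b^{r-1}F^\sigma\pmod{r^2}.
\end{equation}

\subsubsection{The case $r\nmid j$}

Expand $F$ as a sum over closed paths of length $e$. The lowest positive exponent is $\min_lk_l$. It comes from the $j$ paths that replace a single $y_l$ by $y_l'$, for the unique $l$ with minimal gap. These paths contribute the same unit. So \eqref{eq:F} contradicts \eqref{eq:series}.

\subsubsection{The case $r\mid j$}

Let $k=\sum_lk_l$ and $c_i=\tr\bigwedge^iM(z)$. In $R[[z]]$, the series $c_1$ is a unit. By the choice of the minors, $c_2$ is $z^k$ times a unit. For $i\ge3$, the series $c_i$ is divisible by $z^{(i-1)k+1}$.

By Hensel's lemma, the characteristic polynomial of $M(z)$ factors as $(Y-\alpha)Q(Y)$ with $\alpha\in R[[z]]^\times$. Let $c_i'$ be the elementary symmetric functions of the roots of $Q$, so that $c_i=c_i'+\alpha c_{i-1}'$. By descending induction, $c_i'$ is divisible by $z^{ik+1}$ for $i\ge2$, and $c_1'$ is $z^k$ times a unit. By Newton's formulas, the $j$th power sum of the roots of $Q$ is $z^{jk}$ times a unit. Hence
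\[F=\alpha^j(1+z^{jk}U),\qquad U\in R[[z]]^\times.\]
Since $\alpha^j$ is an $r$th power, we have $(\alpha^j)^r\equiv(\alpha^j)^\sigma\pmod{r^2}$. So $1+z^{jk}U$ also satisfies \eqref{eq:F}, contrary to \eqref{eq:series}.

\subsection{Odd exponents dividing the rank}\label{subsec:divides}

Assume that $r\mid n$, so that $r$ is odd. Let $X_l\subset X$ be the submodule generated by $\Bc_l$; it is free of rank one over $\Z[\zeta_n]$. We call $a$ \emph{generic} if $s=e$ and $X_0\cap X_l=0$ for $0<l<e$.

If $e=1$, every $a$ is generic. In general there are $O(q^{1/2})$ exceptions. Indeed, this bounds the number of $a$ in proper subfields. If $s=e$ and $X_0\cap X_l\ne0$, then $k\langle\beta^{p^l}\rangle=x\langle\beta\rangle$ for some $\beta\in\Bc$. Here $k\in\Z-\{0\}$ and $x\in\Z[\zeta_n]$ come from a finite list, because $\Lambda$ does. Applying $\omega$, we see that $a^{p^l-1}$ takes one of $O(1)$ values. Each value has at most $p^{(l,e)}\le q^{1/2}$ preimages.

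From now on $a$ is generic.

\subsubsection{Isolating one factor}

Let $H_0$ and $T_0=\Hom(X_0,\Uc)$ be the first projections of $H$ and $T$, and let $N=[H_0,H_0]$. By Proposition \ref{prop:H}(2), $H_0=NT_0$. The group $H_0/N$ is therefore torsion and divisible, so its tensor square is zero. It follows that $[H_0,N]=N$.

For $0<l<e$, let $H^{(l)}$ be the kernel of the $l$th projection of $H$. Since $X_0\cap X_l=0$ and $\Uc$ is divisible, the first projection of $H^{(l)}$ contains $T_0$. Being normal, it equals $H_0$. The iterated commutator $[H^{(1)},[\dots,[H^{(e-1)},H]]]$ now shows that $H\supset N\times1\times\dots\times1$. Hence
\begin{equation}\label{eq:N}
\tr(g\Phi)\text{ is admissible for all }g\in N.
\end{equation}
By Proposition \ref{prop:H}(3) and the equality $H_0=NT_0$, we can fix $g\in N$ with $\ord(g_{\beta',\beta})=\nu(\beta'/\beta)$ for all $\beta,\beta'$.

Let $\nu^*=\min_{\beta\in\Bc}\nu(\beta^{q-1})$, so that $\nu^*\le v_0$. By \eqref{eq:trace} and \eqref{eq:tau}, $K=\tr(g'\Phi)$ for some $g'\in\mathcal A$. Hence $\ord(K)\ge\nu^*$, and \eqref{eq:v} gives
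\begin{equation}\label{eq:nustar}
\nu^*\le v.
\end{equation}

\begin{lemma}\label{lem:one}
Let $F\in R[X_0]$ be admissible. Assume that $F$ is supported on the classes $\langle\beta\rangle$ with $\beta\in\Bc$, or that $n$ is a power of $r$ and $F$ is supported on their differences. Then at most one coefficient of $F$ has valuation $\le v+1$.
\end{lemma}
\begin{proof}
Otherwise, Lemma \ref{lem:edge} applied to $F/b$ gives exponents $\lambda\ne\lambda'$ and $\lambda''$ of $F$ with $\lambda-\lambda'=r(\lambda-\lambda'')$. Identify $X_0$ with $\Z[\zeta_n]$. In the first case we would have three collinear points on a circle. In the second case, $y=\lambda-\lambda''$ is a nonzero element of the proper ideal $(1-\zeta_n)$, and its conjugates are bounded by $4/3$. All conjugates of $y\overline y-1$ then lie in $(-1,1)$. So $y\overline y=1$, which is absurd.
\end{proof}

\subsubsection{When $n$ is not a power of $r$}

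Choose $\xi\in\mu_n-\{1\}$ of order prime to $r$, and let $w\in H_0$ be the matrix of Lemma \ref{lem:nu}. For $t\in T_0$, we have $w^{-1}twt^{-1}=t\circ(\xi-1)$. Since $\xi-1$ is injective on $X_0$, these commutators fill $T_0$. So $T_0\subset N$, and by \eqref{eq:N} the Laurent polynomial
\[\tr(gt\Phi)=\sum_{\beta\in\Bc}g_{\beta^q,\beta}\Phi_{\beta,\beta^q}\,t(\langle\beta\rangle)\]
is admissible. Its coefficients have valuations $\nu(\beta^{q-1})$. These are invariant under $\beta\mapsto\xi\beta$, because $\nu$ vanishes on the powers of $\xi$. Thus the value $\nu^*$ is attained twice, contrary to \eqref{eq:nustar} and Lemma \ref{lem:one}.

\subsubsection{When $n$ is a power of $r$ and $\Bc\not\subset\F_q$}

As $n$ is odd, the nonzero differences of two $n$th roots of unity are all distinct. Consider the admissible polynomial
\[\tr(tgt^{-1}\Phi)=\sum_{\beta\in\Bc}g_{\beta^q,\beta}\Phi_{\beta,\beta^q}\,t(\langle\beta^q\rangle-\langle\beta\rangle).\]
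The $\beta\notin\F_q$ contribute distinct nonzero exponents.

There is such a $\beta$ with $\nu(\beta^{q-1})\le\nu^*+1$. This is clear if $\Bc\cap\F_q$ is empty. Otherwise the $\beta^{q-1}$ form a nontrivial subgroup of $\mu_n$; one of them has order $r$, and Lemma \ref{lem:nu} applies. The coefficients indexed by $\beta$ and by $\beta^q$ have the same valuation, which is at most $v+1$. This contradicts Lemma \ref{lem:one}.

\subsection{The remaining case}\label{subsec:last}

Finally, let $a$ be generic, $n=r^{v_0}$ with $r$ odd, and $\Bc\subset\F_q$. In particular $\mu_n\subset\F_q$.

\subsubsection{Reduction to a sum of $n$ monomials}

The matrix $\Phi$ is now diagonal. In the admissible polynomial
\[\tr(tgt^{-1}g\Phi)=\sum_{\beta,\beta'}g_{\beta,\beta'}g_{\beta',\beta}\Phi_{\beta,\beta}\,t(\langle\beta\rangle-\langle\beta'\rangle),\]
the coefficients with $\beta'/\beta$ of order $r$ have valuation at most $2$. By Lemma \ref{lem:one} we get $v=0$, so $\ord(K)=0$ by \eqref{eq:v}.

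By (K3) and Schur's lemma, the representation $\rho$ of the decomposition group at $\infty$ over $\F_q$ is an unramified twist of $\bigoplus_\beta\Lc_{\psi(\Tr(n\beta c))}$. This sum is trivialized by the cover $z^q-z=c$, which is totally ramified at $\infty$. We may therefore take $\phi$ to fix $z$, and then $\Phi$ is a scalar. The restriction of $\tau$ to $T$ is thus a unit times
\[D=\sum_{\beta\in\Bc}\zb^{\lambda_\beta}\in\Z[X],\qquad\lambda_\beta=\sum_{l=0}^{e-1}\langle\beta^{p^l}\rangle.\]
Hence $D^r\equiv uD^\sigma\pmod{r^2}$ for a unit $u$. Evaluating at $1$ gives $r^2\mid n$.

Cyclic permutation of the variables in the definition of $K$ shows that
\[K\equiv\sum_{\beta\in\Bc}\psi(n\Tr\beta)\pmod r.\]
Since $\omega(\lambda_\beta)=\Tr\beta$ and $\ord(K)=0$, we have $D\not\equiv0\pmod r$. As $D(1)=n$, the polytope $\Delta$ of Lemma \ref{lem:edge} has dimension $k\ge1$.

\subsubsection{The span of the exponents}

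The coefficients of $D$ are nonnegative and have sum $n$. Let $m$ be the sum of those whose exponent lies in $\Delta$, and let $m'$ be the number of exponents outside $\Delta$. The coefficients of the latter are divisible by $r^2$, so
\[n\ge m+r^2m'\qquad\text{and}\qquad r^2\mid m.\]
The polytope $\Delta$ has at least $k+1$ vertices, each lying on at least $k$ edges. Since $r\ge3$, the points given by Lemma \ref{lem:edge}(2) are distinct, and they are not vertices. Therefore
\[m\ge(k+1)(1+rk).\]
This gives $m>10k$ if $r\ge5$, and $m>9k$ if $r=3$ and $k\ge2$.

We also have $m>9k$ for $r=3$ and $k=1$. Otherwise $m=9$. Then two coefficients equal $3$, and the part $D_0$ of $D$ prime to $3$ has coefficients $(1,2)$ or $(1,1,1)$. The coefficient $x$ at a vertex satisfies $x^2\equiv u\pmod9$, which excludes $(1,2)$. In the case $(1,1,1)$ we get $D^\sigma\equiv D_0^3\pmod 9$. The coefficients of $D_0^3$ are at most $8$ and have sum $27$, so $m\ge27$, a contradiction.

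Since $\sum_\beta\lambda_\beta=0$, the $\Q$-span of the $\lambda_\beta$ is their affine span. Its dimension $k'$ satisfies $1\le k'\le k+m'$. Writing $\varphi$ for Euler's function, we conclude that
\begin{equation}\label{eq:rank}
k'<\frac n{10}\le\frac{\varphi(n)}8\quad(r\ge5),\qquad k'<\frac n9=\frac{\varphi(n)}6\quad(r=3).
\end{equation}

\subsubsection{Linear conditions on $\beta$}

Let $\pi$ be the automorphism $\zeta_n\mapsto\zeta_n^p$ of $\Q(\zeta_n)$, let $o$ be its order, and let $E_0$ be its fixed field. Fix $\beta\in\Bc$. The map
\[\Q(\zeta_n)\to X\otimes\Q,\qquad x\mapsto\sum_{l=0}^{e-1}\pi^l(x)\langle\beta^{p^l}\rangle\]
is $E_0$-linear and sends $\xi\in\mu_n$ to $\lambda_{\xi\beta}$. Its rank over $E_0$ is $i=ok'/\varphi(n)\ge1$. By \eqref{eq:rank}, we have $o>8i$ if $r\ge5$. If $r=3$, we have $o>6i$, and $o$ divides $2\cdot3^{v_0-1}$, so $o\ge9$. In both cases the kernel has dimension $o-i\ge8$. This is impossible if $e=1$, where $o=1$.

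In general, choose $x_1,\dots,x_8\in\Z[\zeta_n]$ in the kernel, linearly independent over $E_0$. They can be taken from a finite list depending only on $n$, $e$ and $r$. The determinant of $(\pi^{l-1}(x_t))_{1\le l,t\le8}$ is nonzero, so it remains nonzero in $\overline\F_p$ for large $p$. The images $\overline x_t\in\F_q$ are thus linearly independent over $\F_p$. Applying $\omega$ gives
\[\Tr(\overline x_t\beta)=0\qquad(1\le t\le8).\]
So $\beta$ lies in one of $O(1)$ subspaces of $\F_q$ of codimension $8$. This leaves $O(qp^{-8})$ values of $a=\beta^n$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:reduce}, only $O_{n,e}(1)$ primes $r$ need be considered, and every $a\in Z_r$ satisfies \eqref{eq:hyp}. If $r\nmid n$, then $Z_r$ is empty by Section \ref{subsec:coprime}. If $r=2$ divides $n$, it is empty by Proposition \ref{prop:reduce}.

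Let $r\mid n$ be odd. There are $O(q^{1/2})$ nongeneric $a$, and none if $e=1$. By Sections \ref{subsec:divides} and \ref{subsec:last}, $Z_r$ contains a generic $a$ only if $e>1$ and $n=r^{v_0}$ with $v_0\ge2$. In that case it contains $O(qp^{-8})$ of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For $e\ge16B_n$ this is Theorem \ref{thm:PG}. Let $e<16B_n$, and let $r$ be a prime factor of $m$. Apart from $O_n(1)$ values of $q$, which are absorbed in the implied constant, Theorem \ref{thm:main} bounds the proportion by
\[O_n\big(q^{-1/2}+p^{-8}\big)=O_n\big(q^{-1/(2B_n)}\big).\qedhere\]
\end{proof}

\end{document}
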